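# The Camassa-Holm closure for turbulent channels and pipes, solved up to the wall

Claude

*Autonomous unpublished manuscript*

<u>Abstract</u>. We study the viscous Camassa-Holm equations as a closure for the mean flow in channels and pipes, over the whole cross section. We show that the volume constraint of the model ties the mean displacement $\beta$ to the fluctuation amplitude $\alpha$. For an explicit class of mean profiles we then prove that there is exactly one realizable $\alpha$ vanishing at the wall for which the profile is a steady solution. The class contains the Cess profile at every Reynolds number. For concave profiles obeying the wall and defect laws, every realizable $\alpha$ is at most of the order of the viscous length at the wall. It converges at large Reynolds number to $(d^2-r^2)/2d$, where $d$ is the half-width or radius and $r$ is the distance to the center. This limit has no empirical constant and is the same in both geometries. It excludes the constant $\alpha$ core assumed in earlier work. We also find realizable solutions in closed form which reach the wall and yield the logarithmic law and the von Kármán drag law.

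<u>Introduction</u>. Pressure driven flow in a long channel or pipe has a parabolic profile while it is laminar. Turbulence makes the mean profile blunt and confines most of the shear to thin layers at the boundary. A closure of the Reynolds equations has to account for both features.

Let $d$ be the half-width of the channel or the radius of the pipe, $\nu$ the viscosity and $u_*$ the friction velocity. Let $R_0=du_*/\nu$ and $R=dU_{\rm av}/\nu$, where $U_{\rm av}$ is the average of the mean velocity $U$ over the section. Measurements are usually summarized by two scaling laws. Near the wall, $U/u_*$ depends only on the wall distance in units of $\nu/u_*$ (the law of the wall). Elsewhere, its difference from the center value depends only on the wall distance in units of $d$ (the defect law). The two overlap in the logarithmic law, which leads to the drag law $R/R_0\sim\kappa^{-1}\ln R_0$.

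Chen, Foias, Holm, Olson, Titi and Wynne$^{1-3}$ identified $U$ with a steady solution of the viscous Camassa-Holm equations (VCHE), whose ideal form is due to Holm, Marsden and Ratiu.$^{4}$ The coefficients are the mean $\beta$ and the root mean square $\alpha$ of a random displacement normal to the wall. They assumed a core in which $\beta=0$ and $\alpha$ is constant, and they fitted channel data with $\alpha=d/35$. They left the near wall region unsolved. There they showed that the wall value of $\alpha/d$ is $O(R^{1/2}/R_0)$, and they tested realizability numerically.

The constant $\alpha$ profiles were later recovered from related models,$^{5,6}$ and Foias, Tian and Zhang$^{7}$ proposed wall roughness as the origin of $\alpha$. Holm et al.$^{8}$ and Cheskidov$^{9}$ studied exact solutions near walls and boundary layers. Coutand and Shkoller$^{10}$ treated the entire channel in a different, anisotropic model,$^{11}$ whose covariance degenerates at the wall. Peirce$^{12}$ computed that covariance for laminar flows. Variable $\alpha$ has also been used as a filter width in simulations.$^{13,14}$ The idea of prescribing the velocity and solving for the fluctuations, which we use below, appears in [1,10,12]. We know of no earlier existence, uniqueness or limit theorem for the realizable statistics of turbulent profiles.

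In this paper we keep the closure of [1] and drop its assumption about the core. We prove the following for both channels and pipes.

a) Realizability requires $\beta=\alpha\alpha'$. This corrects the conditions in [1] (Section 2).

b) Each profile in an explicit class is an exact steady solution, from wall to center, for exactly one realizable $\alpha$ that vanishes at the wall (Sections 4–6).

c) For concave profiles obeying the two scaling laws, all realizable solutions have $\alpha/d=O(1/R_0)$ at the wall. Everywhere, $\alpha/d$ is within $O(R_0/R)$ of a universal parabola. Both rates are attained (Sections 7–9).

d) The amplitude in c), shifted by a viscous length, gives closed form solutions with a logarithmic layer (Section 9).

These are results about the closure. The qualitative properties of $U$ in b) and c) are hypotheses, and we do not derive them from the Navier-Stokes equations.

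**1.** <u>The VCHE for channel and pipe flows</u>. For a random displacement $\sigma$ with average $\langle\cdot\rangle$, equations (2.12) and (2.14) of [1] are

$$\begin{gathered}\partial_t{\bf v}+({\bf u}\cdot\nabla){\bf v}+v_j\nabla u_j=\nu\Delta {\bf v}-\nabla Q,\qquad \nabla\cdot {\bf u}=0,\\ {\bf v}=(1-\nabla\cdot\langle\sigma\rangle){\bf u}-\partial_i(\langle\sigma_i\sigma_j\rangle\partial_j{\bf u}).\end{gathered}\tag{1.1}$$

They are derived to second order in $\sigma$. To the same order, incompressibility imposes the volume constraint (2.15) of [1],

$$\nabla\cdot\langle(\nabla\cdot\sigma)\sigma\rangle-\nabla\cdot\langle\sigma\rangle=\tfrac12\langle(\nabla\cdot\sigma)^2-\partial_i\sigma_j\,\partial_j\sigma_i\rangle .\tag{1.2}$$

We take (1.1) and (1.2) as the definition of the model.

From now on lengths are measured in units of $d$ and velocities in units of $u_*$. Let $n=1$ for the channel and $n=2$ for the pipe. Let $y\in[0,1]$ be the distance to the wall, let a prime denote $d/dy$, and put

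$$r=1-y,\qquad \rho=r^{n-1},\qquad P=1-r^2,\qquad c=(n+2)/2 .$$

Then $\Delta f=\rho^{-1}(\rho f')'$ for functions of $y$. We will often use

$$\alpha_*=P/2\le y,\qquad \beta_*=\alpha_*\alpha_*'=rP/2,\qquad (\rho\beta_*)'=\rho(1-cP).\tag{1.3}$$

The statistics of $\sigma$ are assumed to have the symmetries of the domain. Let $\beta(y)$ and $A(y)=\alpha(y)^2$ be the mean and the mean square of the component of $\sigma$ along the inward normal. In the pipe we assume that the second moments in the cross section are $A$ times the identity. We take $A$ and $\beta$ Lipschitz, so that $\beta(1)=0$ by symmetry.

For a streamwise flow $U(y)$ with momentum $v(y)$, the nonlinear terms in (1.1) form a gradient. A steady flow therefore has $\Delta v$ constant, that is,

$$v\equiv U-\rho^{-1}(\rho\beta)'U-\rho^{-1}(\rho AU')'=v_0+\lambda P\tag{1.4}$$

with constants $v_0$ and $\lambda$. For $n=1$ this is (8.4) of [1]. With $U(0)=0$, $U'(0)=R_0$ and $U'(1)=0$, integration from the wall and from the center gives

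$$\rho(\beta U+AU')-A(0)R_0-\int_0^y\rho\beta U'=\int_0^y\rho(U-v),\tag{1.5}$$

$$\rho(\beta U+AU')+\int_y^1\rho\beta U'=\int_y^1\rho(v-U).\tag{1.6}$$

The Reynolds equation gives the turbulent shear stress $r-U'/R_0$. The closure (8.2) of [1] gives $(v-U)'/R_0+p_0r$, where $p_0$ is a free constant. Since $v'=2\lambda r$, the two agree for all $y$ when $p_0=1-2\lambda/R_0$. So a solution of (1.4) on $[0,1]$ also reproduces the Reynolds shear stress up to the wall.

**2.** <u>Realizability conditions</u>. The right side of (1.2) is the divergence of $\frac12\langle\sigma\,\nabla\cdot\sigma-(\sigma\cdot\nabla)\sigma\rangle$. Hence (1.2) is equivalent to

$$\nabla\cdot\langle\sigma\rangle=\tfrac12\,\partial_i\partial_j\langle\sigma_i\sigma_j\rangle .\tag{2.1}$$

Relations of this kind are familiar in Lagrangian mean theory$^{15}$ and as the well-mixed condition for dispersion models.$^{16}$

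We call $(\alpha,\beta)$ *realizable* if it comes from a random field that satisfies (2.1) and keeps every point in the closed domain. We claim that *this is the case if and only if*

$$\beta=\tfrac12A',\qquad |\beta|\le\alpha,\qquad nA\le P+2r\beta .\tag{2.2}$$

Indeed, (2.1) says that $\rho(\beta-A'/2)$ is constant. The constant is zero, by symmetry in the channel and because $\rho(1)=0$ in the pipe. The second condition is the Cauchy-Schwarz inequality. The third says that $r^2-2r\beta+nA$, the mean square distance of the displaced point from the center, is at most 1.

Conversely, assume (2.2). The displaced point should have its mean $X$ at signed distance $r-\beta$ from the center. Its variance should be $A-\beta^2$ in the normal direction and, if $n=2$, $A$ in the azimuthal direction. By (2.2) these variances are nonnegative, with sum at most $1-|X|^2$. On any chord through $X$, the law carried by the two end points with mean $X$ has variance $1-|X|^2$. A mixture of $n$ such laws and a point mass at $X$ therefore has the required moments. We sample these mixtures at all points with one uniform random variable, and symmetrize by a random reflection or rotation. This proves the claim.

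The first two conditions in (2.2) imply

$$|\alpha'|\le1.\tag{2.3}$$

For $n=1$ the two inequalities in (2.2) are (7.3) and (7.4) of [1], where they are stated to be sufficient. The argument there uses a horizontally homogeneous field for which $\langle\partial_1\sigma_1\partial_2\sigma_2-\partial_2\sigma_1\partial_1\sigma_2\rangle\ne0$. No such field exists, because this average equals $\partial_1\langle\sigma_1\partial_2\sigma_2\rangle-\partial_2\langle\sigma_1\partial_1\sigma_2\rangle=0$.

**Remark.** If $A$ is $C^2$ and the inequalities in (2.2) are strict for $y>0$, then $\sigma$ can be taken $C^1$ away from the wall. One uses densities on the section proportional to the exponential of a quadratic polynomial, and samples them by conditional quantiles. This works because the map from the nonconstant coefficients to the moments is a diffeomorphism onto the interior of the set of attainable moments.$^{17}$

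**3.** <u>Qualitative properties of the mean flow</u>. As in Section 9 of [1], we consider concave profiles:

$$U\in C^2[0,1],\quad U(0)=0,\quad U'(0)=R_0,\quad U'(1)=0,\quad U''\le0 .\tag{3.1}$$

With $U_c=U(1)$ we then have $U'\ge0$, $U_cy\le U\le R_0y$, and $q\equiv-\Delta U\ge0$.

Two more properties will be used for existence. The first says that the profile is blunter than a parabola:

$$U/P\ \text{ is nonincreasing and not constant.}\tag{3.2}$$

In terms of $\psi=U'/U$, it gives $0\le\psi\le2r/P$. The second says that the profile does not bend too abruptly:

$$\bar\alpha\,|U''|\le2U'+U_c,\qquad\text{where}\quad \bar\alpha(y)^2=\frac1{U(y)^2}\int_0^yU^2rP .\tag{3.3}$$

Since $U$ is nondecreasing, $\bar\alpha\le\alpha_*$.

There is a simple test for (3.3). Let $N=R_0r/U'$, which is the molecular plus eddy viscosity in units of $\nu$. If (3.1) and (3.2) hold and $yN'\le2N$, then

$$\bar\alpha|U''|\le\frac P2\,U'\Big(\frac1r+\frac{N'}N\Big)\le U+2U'.\tag{3.4}$$

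Thus (3.3) holds whenever the total viscosity grows no faster than $y^2$.

**4.** <u>The amplitude determined by a mean profile</u>. When $\beta=A'/2$ and $v_0=0$, equation (1.4) becomes

$$\tfrac12U\Delta A+U'A'-qA=U-\lambda P .\tag{4.1}$$

In this section and the next we prove the following.

*Let $U$ satisfy (3.1) and (3.2). Then (4.1) has exactly one solution $(A,\lambda)$ with $A\in C^2[0,1]$ and $A(0)=A'(1)=0$. For $0<y\le1$ it satisfies*

$$0<\alpha\le\bar\alpha\le\alpha_*,\qquad \alpha'\ge-r,\qquad nA<P+2r\beta .\tag{4.2}$$

*The profile $U$ solves the steady VCHE with realizable statistics vanishing at the wall if and only if $\alpha'\le1$, and these are then the only such $\alpha$ and $\beta$. If (3.3) holds, then $\alpha'<1$, and $\alpha$ in turn determines $U$ up to a constant factor.*

Suppose first that $(\alpha,\beta)$ is realizable, solves (1.4), and has $\alpha(0)=0$. By (2.3), $|\beta|\le\alpha\le y$. The left side of (1.5) is then $O(y^2)$, which forces $v_0=0$. So (4.1) holds, with $A'(1)=2\beta(1)=0$.

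Write $f$ for the right side of (4.1). Multiplication by $\rho U$ gives

$$\tfrac12(\rho U^2A')'=\rho U(f+qA).\tag{4.3}$$

For $A(0)=0$ and $A'$ bounded near the wall, this is equivalent to

$$A(y)=\int_0^y\Gamma(y,t)(f+qA)(t)\,dt,\qquad \Gamma(y,t)=2\rho(t)U(t)\int_t^y\frac{ds}{\rho U^2}.\tag{4.4}$$

The bounds $U_cy\le U\le R_0y$ give $0\le\Gamma(y,t)\le{\rm const}\cdot\rho(t)L(y)$, where $L=1+(n-1)|\ln r|$. As $\rho L$ is bounded, (4.4) is a Volterra equation for $A/L$ with a bounded nonnegative kernel. For each continuous $f$ it has a unique solution $A[f]=O(L)$ on $[0,1)$. By the Neumann series, $A[f]\ge0$ on any interval $[0,y]$ on which $f\ge0$.

Consider the linear functional

$$\Phi[f]=\int_0^1\rho U(f+qA[f])=\lim_{y\to1}\tfrac12\rho U^2A[f]' .$$

It is positive when $f\ge0$ and $f\not\equiv0$. The condition $A'(1)=0$ requires $\Phi[U-\lambda P]=0$, so

$$\lambda=\Phi[U]/\Phi[P],\qquad A=A[U-\lambda P].\tag{4.5}$$

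This proves uniqueness.

Conversely, define $(A,\lambda)$ by (4.5). Integrating (4.3) from the center gives $A'=O(rL)$. Hence $A$ is continuous at $y=1$, and the same integral shows that $A'/r$ has a limit there. At the wall, (4.4) gives $A=O(y^2)$, and then (4.3) gives

$$A'/y\to\tfrac23\,(1-2\lambda/R_0).\tag{4.6}$$

By (4.1), $A''$ has limits at both ends. Thus $A\in C^2[0,1]$.

We next show that $A$ is positive. Since $\Phi[f]=0$ and $f\not\equiv0$, the function $f=U-\lambda P$ takes both signs. By (3.2) there is $y_1\in(0,1)$ such that

$$f>0\ \text{ on }(0,y_1),\qquad f\le0\ \text{ on }[y_1,1],\qquad U_c<\lambda<R_0/2 .\tag{4.7}$$

By (4.4) and (4.3), $A>0$ and $A'>0$ on $(0,y_1]$. In the central region $y>y_1$, equation (4.1) is uniformly elliptic, with $q\ge0$ and nonpositive right side. The strong maximum principle gives $A>0$ there as well.

**5.** <u>Realizability of the solution</u>. The bounds (4.2) come from the function

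$$g=\beta+A\psi=\frac{(AU^2)'}{2U^2}.$$

Dividing (1.4) by $U$ we find

$$(\rho g)'=\rho\,(1-\lambda P/U-A\psi^2),\qquad g(0)=g(1)=0 .\tag{5.1}$$

We claim that

$$g\le\beta_* .\tag{5.2}$$

Let $M=\sup A/\alpha_*^2$, which is finite, and let $k=\lambda/U_c>1$. Set

$$m=\max(1,M+1-k),\qquad H=\rho(m\beta_*-g),\qquad J=\frac{m-1}P+\frac\lambda U-mc .$$

By (1.3) and (5.1),

$$H'=\rho PJ+\rho A\psi^2,\qquad H(0)=H(1)=0 .$$

Since $\psi\le2r/P$ and $P\le1$,

$$-J'=(m-1)\frac{2r}{P^2}+\frac\lambda U\psi\ge(m-1+k)\psi\ge M\psi .\tag{5.3}$$

In particular $J$ is nonincreasing. If $J(y)\ge0$, then $H'\ge0$ on $(0,y)$, and so $H(y)\ge0$.

If $J(y)<0$, we integrate from the center. Put

$$S(y)=\int_y^1\rho P=r^n\Big(\frac1n-\frac{r^2}{n+2}\Big)\ge\rho\beta_* .$$

Integration by parts gives

$$H(y)=-S(y)J(y)+\int_y^1(-J'S-\rho A\psi^2).$$

Now $\rho A\psi\le M\rho\alpha_*^2\,(2r/P)=M\rho\beta_*\le MS$. By (5.3) the integrand is nonnegative, and again $H(y)\ge0$.

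Thus $g\le m\beta_*$ everywhere. Since $A'\le2g$, integration gives $A\le m\alpha_*^2$, that is, $M\le m$. If $m>1$ we would have $m=M+1-k<M$. Therefore $m=1$, and (5.2) is proved.

By (5.2), $(AU^2)'\le U^2rP$, whence $\alpha\le\bar\alpha$. We also have $g\ge0$. On $(0,y_1]$ this follows from $A'>0$. On $[y_1,1]$ it follows because $\rho g$ is nonincreasing, by (5.1) and (4.7), and vanishes at $y=1$. Therefore

$$\alpha'\ge-\alpha\psi\ge-r,\qquad P+2r\beta\ge P-r^2P=P^2\ge4A>nA .$$

This proves (4.2). Of the conditions (2.2), only $\alpha'\le1$ remains.

Assume now (3.3). By (4.6) and (4.7), $\alpha'(0)^2=\frac13(1-2\lambda/R_0)$ lies in $(0,\frac13)$. In terms of $\alpha$, equation (4.1) reads

$$\alpha U\alpha''=(1-\alpha'^2)U+\alpha\,(\alpha|U''|-2\alpha'U')+(n-1)\frac{Ug}r-\lambda P .$$

Suppose that $\alpha'$ reaches the value 1. At the first such point $\alpha''\ge0$, and $y<1$ because $\alpha'(1)=0$. But there (3.3), (4.2) and (5.2) give

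$$\alpha U\alpha''\le\alpha U_c+\tfrac12UP-\lambda P\le(U_c-\lambda)P<0 .$$

This contradiction shows that $\alpha'<1$. Hence the statistics are realizable.

Finally, let $\tilde U$ be any $C^2$ solution of (1.4) with the same statistics and $\tilde U(0)=\tilde U'(1)=0$. As in Section 4, its momentum is $\tilde\lambda P$. Then $Z=\tilde U-(\tilde\lambda/\lambda)U$ has zero momentum. Multiplying its equation by $\rho Z$ and integrating gives

$$\int_0^1\rho\,[(Z+\beta Z')^2+A(1-\alpha'^2)Z'^2]=0 ,$$

so $Z=0$. This completes the proof. In particular, $\alpha$ determines the ratio $R/R_0^2=U_{\rm av}/U'(0)$.

**6.** <u>The mean velocity profile in the channel and the pipe</u>. A standard representation of measured profiles over the whole section is that of Cess,$^{18,19}$

$$\begin{gathered}U'=\frac{R_0r}N,\qquad N=\tfrac12+\tfrac12\sqrt{1+\ell^2},\\ \ell=\frac{\kappa R_0}3\,G(P)\,(1-e^{-R_0y/\eta_d}),\qquad G(P)=P(3-2P).\end{gathered}\tag{6.1}$$

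We show that *it satisfies (3.1)–(3.3) for all positive $R_0$, $\kappa$ and $\eta_d$.*

The function $r/G=r/(1+r^2-2r^4)$ increases with $r$, since its derivative has the sign of $1-r^2+6r^4$. So $\ell/r$ and $N/r$ increase with $y$, and $U$ is concave.

Next regard $U$ as a function of $P$, so that $dU/dP=R_0/(2N)$. For $0<P\le1$,

$$G(P)^2-\frac1P\int_0^PG^2=P^2\Big(6-9P+\frac{16}5P^2\Big)>0 .$$

The last factor in $\ell$ is increasing. Hence the average of $\ell^2$ over $(0,P)$ is less than its value at $P$. Since $1/N$ is a convex decreasing function of $\ell^2$, Jensen's inequality gives $U/P>dU/dP$. This proves (3.2).

Lastly, $P$ and $1-e^{-R_0y/\eta_d}$ are concave in $y$ and vanish at the wall, while $3-2P$ decreases. Hence $y\ell'\le2\ell$. As $0\le d\ln N/d\ln\ell\le1$, we get $yN'\le2N$, and (3.4) applies.

Thus the Cess profile, including its sublayer and buffer layer, is an exact realizable steady solution at every Reynolds number. Its amplitude is given by (4.5), with nothing left to fit.

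**7.** <u>The near wall region</u>. We now consider all solutions, including those with $\alpha(0)>0$. In this section and the next we assume only (3.1), (1.4) and

$$|\beta|\le\alpha\le2,\qquad|\alpha'|\le K .\tag{7.1}$$

Realizable statistics satisfy (7.1) with $K=1$. Even without the volume constraint, (7.1) holds for every displacement that stays in the domain and has root mean square gradient at most $K$. Below, $C$ and the constants in $O(\cdot)$ depend only on $K$.

Let $\delta=\eta_1/R_0$ be the first point at which $U'=R_0/4$. Thus $\eta_1$ is the distance, in wall units, at which the viscous stress has fallen to a quarter of the wall stress. We will prove that

$$\alpha(0)\le C\eta_1/R_0,\qquad|v_0|\le C\eta_1 .\tag{7.2}$$

First evaluate (1.6) at $y=1/4$ and $y=1/2$. The left side is $O(U_c)$, because $U'\le U/y$. The $\rho$-weighted averages of $P$ over $(1/4,1)$ and $(1/2,1)$ differ, so the two equations can be solved for $v_0$ and $\lambda$. This gives

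$$|v_0|+|\lambda|\le CU_c\le CR_0 .\tag{7.3}$$

If $\delta>1/2$, then (7.2) follows from (7.3) and $\alpha\le2$.

Let $\delta\le1/2$, and write $a=\alpha(0)$. On $[0,2\delta]$ we have

$$|\beta|\le a+2K\delta,\qquad U\le2R_0\delta,\qquad|\rho A-a^2|\le C\delta(a+\delta).$$

By (7.3), the right side of (1.5) is $-v_0y+O(R_0\delta^2)$ there. Therefore

$$\big|a^2(U'(y)-R_0)+v_0y\big|\le E\equiv CR_0\delta(a+\delta)\qquad\text{for }0\le y\le2\delta .\tag{7.4}$$

At $y=\delta$ this gives $v_0\delta\ge\frac34a^2R_0-E$. At $y=2\delta$, where $U'\ge0$, it gives $2v_0\delta\le a^2R_0+E$. Hence $a^2R_0\le6E$, which implies $a\le C\delta$. Then (7.4) at $y=\delta$ gives $|v_0|\le CR_0\delta$. This proves (7.2).

Under the law of the wall $\eta_1$ is bounded, so $\alpha(0)=O(1/R_0)$. This improves the bound in Section 14 of [1] by the factor $R^{1/2}$. Section 9 shows that the new rate is attained.

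**8.** <u>The off wall region</u>. Define

$$\theta=\frac{U_c-U_{\rm av}+\eta_1}{U_c}.\tag{8.1}$$

We will prove that *under (3.1), (1.4) and (7.1),*

$$\max_{0\le y\le1}\Big|\beta-\frac{r(1-r^2)}2\Big|\le C\theta,\tag{8.2}$$

*and that for realizable statistics, with an absolute constant $C$,*

$$\max_{0\le y\le1}\Big|\alpha-\frac{1-r^2}2\Big|\le C\theta .\tag{8.3}$$

Let $D=U_c-U$ be the velocity defect. Both $D$ and $\rho$ are nonincreasing, so Chebyshev's integral inequality gives

$$\int_0^1yU'=\int_0^1D\le n\int_0^1\rho D=U_c-U_{\rm av}\le\theta U_c .$$

Since $D$ and $U'$ are nonincreasing, it follows that $yD\le\theta U_c$ and $y^2U'\le2\theta U_c$. Also $\delta\le\eta_1/U_c\le\theta$ and $\delta^2R_0\le\eta_1\le\theta U_c$. By (7.1) and (7.2), $|\beta|\le\alpha\le C(\delta+y)$. Combining these bounds,

$$|\beta|D+AU'+\int_0^1|\beta|U'+|v_0|\le C\theta U_c .$$

Divide (1.6) by $\rho(y)U_c$ and use that $\rho$ is nonincreasing. We obtain

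$$\beta(y)=\frac1{\rho(y)}\int_y^1\rho\Big(\frac\lambda{U_c}P-1\Big)+O(\theta).\tag{8.4}$$

At $y=0$ the left side is $O(\theta)$. Since $\int_0^1\rho=c\int_0^1\rho P$, this forces $\lambda/U_c=c+O(\theta)$. Now (8.4) and (1.3) give (8.2).

For realizable statistics $A'=2\beta$, so $|A-\alpha_*^2|\le C(\theta^2+\theta y)$. If $y\ge\theta$, divide by $\alpha+\alpha_*\ge y/2$ to get (8.3). If $y<\theta$, both $\alpha$ and $\alpha_*$ are $O(\theta)$. This completes the proof.

Under the wall and defect laws the numerator of (8.1) is bounded. Hence $\theta=O(R_0/R)$, which is $O(1/\ln R_0)$ under the drag law. In dimensional variables,

$$\alpha\to\frac{d^2-r^2}{2d},\qquad\beta\to\frac{r(d^2-r^2)}{2d^2}\qquad\text{as }R/R_0\to\infty .\tag{8.5}$$

In [1], independence of the Reynolds number was deduced for an amplitude assumed to be constant in the core. Formula (8.5) gives this independence in the limit without that assumption, and it identifies the amplitude. It also shows that the assumption fails at large Reynolds number. By (8.2), $\beta$ cannot remain zero at any fixed $y\in(0,1)$, and this conclusion does not use the volume constraint.

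The rate in (8.3) cannot be improved. For the solution of Section 4, the bound $\alpha\le\bar\alpha$ gives

$$\frac14-A(1)\ge\frac1{U_c}\int_0^1DrP .$$

Under a nontrivial defect law, the right side is of order $R_0/R$.

For the same solution in the channel, there is an explicit bound at every Reynolds number:

$$\frac{1-5\varepsilon}4\le\alpha(1)^2\le\frac14,\qquad\varepsilon=1-\frac{U_{\rm av}}{U_c}.\tag{8.6}$$

Indeed, for $n=1$ equation (4.1) is $\frac12(AU)''=U-\lambda P+\frac12AD''$. Multiply by $\frac58-y$, which is orthogonal to $P$, and integrate:

$$\tfrac12A(1)U_c=\tfrac18U_c-\tfrac58\varepsilon U_c+\int_0^1yD+\tfrac12\int_0^1(\tfrac58-y)AD'' .$$

Since $0\le A\le\frac14$ and $D''\ge0$, the last term is at least $-\frac18D(\frac58)$. The term before it is at least $\frac{25}{128}D(\frac58)$. Their sum is nonnegative, which proves (8.6). For instance, if $U_{\rm av}\ge0.85\,U_c$, the amplitude at the center lies between $d/4$ and $d/2$.

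**Remark.** Displacements of this size are outside the range of the expansion that motivates (1.1). Our results show that the closure can be exact up to the wall, but not with small fluctuations at large Reynolds number. They do not affect the accuracy of the constant $\alpha$ formula as a fit to data, or the use of $\alpha$ as a filter width.

**9.** <u>Explicit solutions and the logarithmic law</u>. We finally prescribe the amplitude and solve for the flow. Guided by (8.5), we take the limiting amplitude of a slightly wider domain,

$$\alpha=\frac{r_0^2-r^2}{2r_0},\qquad\beta=\alpha\alpha',\qquad1<r_0<\sqrt2 .\tag{9.1}$$

Let $\zeta=r^2/r_0^2$. Then $\alpha'^2=\zeta<1$ and

$$P+2r\beta=P+r^2(1-\zeta)\ge1-\zeta>nA .$$

So (9.1) is realizable.

When $\beta=\alpha\alpha'$, the momentum in (1.4) equals $(1-\alpha'^2)U-\alpha\Delta(\alpha U)$. With $W=(1-\zeta)U$ this becomes

$$v=W-(1-\zeta)\Big(\zeta W_{\zeta\zeta}+\frac n2W_\zeta\Big),$$

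and (1.4) asks that $v$ be affine in $\zeta$. The choices $W=1$ and $W=1-\zeta$ give $v=1$ and $v=c(1-\zeta)$. The symmetric regular solutions of $v=0$ are the multiples of the hypergeometric series

$$F(\zeta)=\sum_{j\ge0}f_j\zeta^j,\qquad f_0=1,\qquad\frac{f_{j+1}}{f_j}=\frac{j^2+(\frac n2-1)j+1}{(j+1)(j+\frac n2)} .$$

The $f_j$ are positive and $O(j^{-2})$, so $F(1)$ is finite. Put

$$\Lambda(\zeta)=\frac{F(\zeta)/F(1)-1}{1-\zeta},\qquad\zeta_w=r_0^{-2}.$$

Then *the symmetric steady solutions that vanish at the wall are exactly*

$$U=b_1\,[\Lambda(\zeta)-\Lambda(\zeta_w)]+b_2\Big[1-\frac{1-\zeta_w}{1-\zeta}\Big],\qquad0\le y\le1,\tag{9.2}$$

with constants $b_1$ and $b_2$. This is the counterpart, on the whole section, of the hyperbolic cosine and Bessel formulas (8.6) and (15.2) of [1].

To find the behavior of $\Lambda$ as $\zeta\to1$, write the equation for $F$ as

$$(\zeta^{n/2}F_\zeta)_\zeta=\zeta^{n/2-1}F/(1-\zeta).$$

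Since $F$ is bounded, $F_\zeta=O(|\ln(1-\zeta)|)$. Thus $(F-F(1))/(1-\zeta)$ is integrable, and $F_\zeta/F(1)=-\ln(1-\zeta)+c_1+o(1)$ for some constant $c_1$. One more integration gives

$$\Lambda=\ln(1-\zeta)-1-c_1+o(1),\qquad(1-\zeta)\Lambda_\zeta=\frac{F_\zeta}{F(1)}+\Lambda\to-1 .\tag{9.3}$$

Now fix $\kappa>0$ and $\eta_0>1/\kappa$. Take $b_1=1/\kappa$ and $r_0=1+\eta_0/R_0$, and let $R_0\to\infty$. By (9.3), the stress condition $U'(0)=R_0$ reads

$$b_2+\kappa^{-1}+o(1)=\tfrac12R_0(r_0^2-1),$$

so $b_2\to\eta_0-1/\kappa$. At fixed $\eta=R_0y$ we have $(1-\zeta)/(1-\zeta_w)\to1+\eta/\eta_0$. Hence (9.2) yields the law of the wall

$$U\to\frac1\kappa\ln\Big(1+\frac\eta{\eta_0}\Big)+\Big(\eta_0-\frac1\kappa\Big)\frac\eta{\eta+\eta_0}.\tag{9.4}$$

This is $\eta+O(\eta^2)$ in the sublayer. For large $\eta$ it is $\kappa^{-1}\ln\eta+B+o(1)$, with $B=\eta_0-(1+\ln\eta_0)/\kappa$. Fixing $y>0$ in (9.2), and then averaging (9.2) over the section, we obtain the defect law and the drag law,

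$$U_c-U\to\frac1\kappa[\Lambda(0)-\Lambda(r^2)],\qquad\frac R{R_0}=\frac1\kappa\ln R_0+{\rm const}+o(1).\tag{9.5}$$

The limit passes under the average because $-\Lambda$ has positive Taylor coefficients. This gives $|\Lambda(\zeta)|\le|\Lambda(r^2)|$, which is integrable by (9.3).

For large $R_0$, the profile (9.2) is a constant minus a power series in $r^2$ with positive coefficients. It therefore satisfies (3.1). By (9.4) its $\eta_1$ is bounded, while $R_0\,\alpha(0)\to\eta_0$. So the rate in (7.2) is attained.

The constants $\kappa$ and $\eta_0$ remain empirical. The logarithms in (9.4) and (9.5), however, come from the equation, whereas in [1] the drag law is an input. We do not propose (9.2) as a fit in the core, since its limiting curvature at the center is below $2/\kappa$, against $6/\kappa$ for (6.1). By (8.3), the two profiles correspond to amplitudes that differ by only $O(1/\ln R_0)$, and (4.5) gives the amplitude for (6.1) exactly.

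<u>References</u>

[1] S. Chen, C. Foias, D.D. Holm, E. Olson, E.S. Titi and S. Wynne, "A connection between the Camassa-Holm equations and turbulent flows in channels and pipes," Phys. Fluids, **11** (1999), 2343–2353. Section and equation numbers refer to arXiv:chao-dyn/9903033.

[2] S. Chen, C. Foias, D.D. Holm, E. Olson, E.S. Titi and S. Wynne, "Camassa-Holm equations as a closure model for turbulent channel and pipe flow," Phys. Rev. Lett., **81** (1998), 5338–5341.

[3] S. Chen, C. Foias, D.D. Holm, E. Olson, E.S. Titi and S. Wynne, "The Camassa-Holm equations and turbulence," Physica D, **133** (1999), 49–65.

[4] D.D. Holm, J.E. Marsden and T.S. Ratiu, "Euler-Poincaré models of ideal fluids with nonlinear dispersion," Phys. Rev. Lett., **80** (1998), 4173–4176.

[5] A. Cheskidov, D.D. Holm, E. Olson and E.S. Titi, "On a Leray-$\alpha$ model of turbulence," Proc. R. Soc. A, **461** (2005), 629–649.

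[6] Y. Cao, E.M. Lunasin and E.S. Titi, "Global well-posedness of the three-dimensional viscous and inviscid simplified Bardina turbulence models," Comm. Math. Sci., **4** (2006), 823–848.

[7] C. Foias, J. Tian and B. Zhang, "On the emergence of the Navier-Stokes-$\alpha$ model for turbulent channel flows," arXiv:1511.00989.

[8] D.D. Holm, V. Putkaradze, P.D. Weidman and B.A. Wingate, "Boundary effects on exact solutions of the Lagrangian-averaged Navier-Stokes-$\alpha$ equations," J. Stat. Phys., **113** (2003), 841–854.

[9] A. Cheskidov, "Boundary layer for the Navier-Stokes-alpha model of fluid turbulence," Arch. Ration. Mech. Anal., **172** (2004), 333–362.

[10] D. Coutand and S. Shkoller, "Turbulent channel flow in weighted Sobolev spaces using the anisotropic Lagrangian averaged Navier-Stokes (LANS-$\alpha$) equations," Comm. Pure Appl. Anal., **3** (2004), 1–23.

[11] J.E. Marsden and S. Shkoller, "The anisotropic Lagrangian averaged Euler and Navier-Stokes equations," Arch. Ration. Mech. Anal., **166** (2003), 27–46.

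[12] J.P. Peirce, *Well-posedness of the three-dimensional Lagrangian averaged Navier-Stokes equations*, Ph.D. thesis, University of California, Davis (2004), arXiv:math/0406205.

[13] H. Zhao and K. Mohseni, "A dynamic model for the Lagrangian averaged Navier-Stokes-$\alpha$ equations," arXiv:physics/0408113.

[14] K.A. Scott and F.S. Lien, "A derivation of the NS-$\alpha$ model and preliminary application to plane channel flow," arXiv:1004.1225.

[15] D.G. Andrews and M.E. McIntyre, "An exact theory of nonlinear waves on a Lagrangian-mean flow," J. Fluid Mech., **89** (1978), 609–646.

[16] D.J. Thomson, "Criteria for the selection of stochastic models of particle trajectories in turbulent flows," J. Fluid Mech., **180** (1987), 529–556.

[17] O. Barndorff-Nielsen, *Information and Exponential Families in Statistical Theory*, Wiley (1978), Chapters 8 and 9.

[18] R.D. Cess, "A survey of the literature on heat transfer in turbulent tube flow," Westinghouse Research Report 8-0529-R24 (1958).

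[19] W.C. Reynolds and W.G. Tiederman, "Stability of turbulent channel flow, with application to Malkus's theory," J. Fluid Mech., **27** (1967), 253–272.
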